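\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\FPois}{\operatorname{FPois}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\HdR}{H_{\mathrm{dR}}}

\begin{document}

\title{Morita equivalence of formal Poisson structures via sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bursztyn, Ortiz and Waldmann proved that, for formal Poisson structures with zero constant term, Morita equivalence is generated by formal and ordinary diffeomorphisms together with $B$-field transformations. We give a short proof that uses neither obstruction theory nor Dirac geometry. Every equivalence bimodule has a section, and linear algebra along the section shows that the pullback of the symplectic form is the required $B$-field. Conversely, we show that an explicit 2-form on the cotangent bundle defines a bimodule by computing its contraction with a single vector field.
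\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Xu's Morita equivalence \cite{Xu} compares two Poisson manifolds by means of a symplectic manifold that fibers over both. A second way to compare Poisson structures is by gauge transformations \cite{SW}, which add a closed 2-form to the symplectic forms of the leaves. Gauge equivalent integrable Poisson structures are Morita equivalent, but the converse fails, even up to diffeomorphism \cite{BR}.

Bursztyn, Ortiz and Waldmann \cite{BOW} extended Xu's notion to formal Poisson structures, and found that the converse does hold for those of the form $\pi=\lambda\pi_1+\lambda^2\pi_2+\cdots$. These are the structures that classify star products, and together with \cite{BDW} their theorem identifies the classical counterpart of Morita equivalence in deformation quantization. The purpose of this paper is to give an elementary proof of that theorem.

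\medskip
\noindent\textbf{Main result and outline of the paper.}
Let $\FPois_0(P)$ be the set of formal Poisson structures on a manifold $P$ with $\pi_0=0$, taken modulo formal diffeomorphisms. A closed $B\in\Omega^2(P)[[\lambda]]$ transforms $\pi$ into the structure $\tau_B(\pi)$ given by
\begin{equation}\label{eq:gauge}
 \tau_B(\pi)^\sharp=\pi^\sharp(\id+B^\flat\pi^\sharp)^{-1},
\end{equation}
and $[B]\cdot[\pi]=[\tau_B(\pi)]$ is an action of $\HdR^2(P)[[\lambda]]$ on $\FPois_0(P)$ \cite{BDW}.

\begin{theorem}[{\cite[Theorem~1.1]{BOW}}]\label{thm:main}
Let $\pi$ and $\pi'$ be formal Poisson structures on $P$ with $\pi_0=\pi'_0=0$. The following are equivalent:
\begin{itemize}
\item[(a)] $\pi$ and $\pi'$ are Morita equivalent;
\item[(b)] for some $\psi\in\Diff(P)$, the classes $[\pi]$ and $[\psi_*\pi']$ belong to one orbit of $\HdR^2(P)[[\lambda]]$ in $\FPois_0(P)$.
\end{itemize}
\end{theorem}

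After fixing definitions in Section~\ref{sec:prelim}, we prove two statements.

\begin{itemize}
\item In Section~\ref{sec:sections} we see that an equivalence bimodule $(S,\omega)$ has a section $\sigma\colon P\to S$. Once both legs are normalized along $\sigma$, a pointwise matrix identity gives
\[
 \pi'=\tau_{-\sigma^*\omega}(\pi).
\]
So the $B$-field can be read off from the bimodule, and bimodules never have to be classified.

\item In Section~\ref{sec:construction} we write down, for any $\pi$ and $B$, a formal symplectic form $\omega$ on $T^*P$ that restricts to $B$ on the zero section and satisfies
\[
 i_{Z-E}\,\omega=\theta .
\]
Here $Z$ is a spray for $\pi$, $E$ is the Euler vector field and $\theta$ is the tautological 1-form. This equation and the Jacobi identity force $\omega$ to define a bimodule. The first statement then tells us which Poisson structure sits on its second leg.
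\end{itemize}
Theorem~\ref{thm:main} follows in Section~\ref{sec:main}.

\medskip
\noindent\textbf{Relation to earlier work.}
The only previous proof that we know is the one in \cite{BOW}. It develops an existence and uniqueness theory for deformations of Poisson morphisms and of their commutants, and shows that the controlling Chevalley--Eilenberg cohomology vanishes. Using the classifications of formal symplectic forms and of self-equivalences of $(P,0)$, it then defines a ``classifying action''. This action is finally compared with \eqref{eq:gauge} by means of gauge transformations of formal bimodules, symmetries of the formal Courant algebroid, and a Dirac-geometric criterion adapted from \cite{FM}. None of these results is used below.

Several of our ingredients have precedents. Lemma~\ref{lem:section} is the elementary part of the description of self-equivalences of $(P,0)$ in \cite[Section~6.2]{BW}. For ordinary Poisson manifolds, the link between bisections of bimodules and gauge transformations is known through symplectic groupoids \cite[Theorem~1.1]{BF}; see also \cite{BGZ}. Proposition~\ref{prop:gauge} is a formal version of it with a direct proof. The form \eqref{eq:omega} is that of Weinstein \cite{We} and Crainic--M\u{a}rcu\c{t} \cite{CM}, twisted by $B$ as in \cite{BR}. It is also used in \cite[Section~5]{BOW}, and what differs here is the proof of its properties. The plan of solving the radial part of an equation first, and obtaining the rest from the Jacobi identity, was used by Yudilevich \cite{Yu} for local symplectic realizations. Deformed Euler vector fields such as $E-Z$ are the main tool of \cite{BLM}, and the role of fiberwise closed forms was recognized in \cite[Section~4.1]{BOW}. All that we need from these ideas is proved below.

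\section{Formal Poisson structures and bimodules}\label{sec:prelim}

Functions and tensors have coefficients in $\K=\mathbb{R}$ or $\mathbb{C}$, and all operations are extended $\K[[\lambda]]$-linearly to formal series. We write $\A=C^\infty(P)[[\lambda]]$ and sum over repeated indices.

\subsection{Conventions}
A \textbf{formal Poisson structure} is an element $\pi\in\mathfrak{X}^2(P)[[\lambda]]$ with $[\pi,\pi]=0$. Equivalently, it is a $\K[[\lambda]]$-bilinear Poisson bracket $\{f,g\}_\pi=\pi(df,dg)$ on $\A$. We put $\pi^\sharp\alpha=i_\alpha\pi$ and $B^\flat X=i_XB$. A \textbf{formal symplectic form} on $S$ is a closed $\omega\in\Omega^2(S)[[\lambda]]$ whose constant term $\omega_0$ is nondegenerate. Its Hamiltonian vector fields and Poisson bracket are given by
\[
 i_{X_F}\omega=dF,\qquad \{F,G\}_\omega=X_F(G).
\]

A \textbf{formal diffeomorphism} is an operator $\exp(\Lie_X)$, where $X$ is a formal vector field divisible by $\lambda$. It acts on all formal tensors and is compatible with $d$, contractions and brackets. Every algebra endomorphism $T$ of $\A$ with $T\equiv\id \pmod\lambda$ is of this form. Indeed, $T^t=\exp(t\log T)$ is polynomial in $t$ in each order of $\lambda$. The identity $T^t(fg)=T^t(f)T^t(g)$ holds for $t\in\mathbb{N}$, hence for all $t$, and its derivative at $t=0$ says that $\log T$ is a derivation.

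\subsection{Equivalence bimodules}
The following is the definition of \cite{BOW}, for two structures on the same manifold.

\begin{definition}\label{def:bimodule}
An \textbf{equivalence bimodule} between $\pi$ and $\pi'$ consists of a manifold $S$, a formal symplectic form $\omega$ and algebra morphisms
\begin{equation}\label{eq:bimodule}
 (\A,\pi)\xrightarrow{\ \Phi\ }(C^\infty(S)[[\lambda]],\omega)\xleftarrow{\ \Phi'\ }(\A,\pi')
\end{equation}
such that:
\begin{itemize}
\item[(i)] $\Phi$ is Poisson, $\Phi'$ is anti-Poisson, and $\{\Phi(\A),\Phi'(\A)\}_\omega=0$;
\item[(ii)] modulo $\lambda$, the morphisms are pullbacks by complete surjective submersions $J,J'\colon S\to P$ with connected and simply connected fibers, and $\ker TJ'$ is the $\omega_0$-orthogonal of $\ker TJ$.
\end{itemize}
If such a bimodule exists, $\pi$ and $\pi'$ are called \textbf{Morita equivalent}.
\end{definition}

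From now on $\pi_0=\pi'_0=0$. Completeness of $J$ then means that the $\omega_0$-Hamiltonian vector field of $J^*f$ has a global flow on $S$ for every real $f\in C^\infty(P)$, and likewise for $J'$. When $\K=\mathbb{C}$, tangent spaces are complexified, and having a flow includes being a real vector field. This allows real $\omega_0$ as well as the complex forms $\omega_\can+\rho^*B_0$ on $T^*P$ with which \cite{BOW} works.

\section{From bimodules to \emph{B}-fields}\label{sec:sections}

\subsection{Existence of sections}
This step only involves the zeroth order.

\begin{lemma}\label{lem:section}
In an equivalence bimodule \eqref{eq:bimodule}, the fibers of $J$ are Lagrangian for $\omega_0$, we have $J=\psi\circ J'$ for some $\psi\in\Diff(P)$, and $J$ has a smooth global section.
\end{lemma}

\begin{proof}
The $\omega_0$-Hamiltonian vector fields $X_{J^*f}$ span the orthogonal of $\ker TJ$, which is $\ker TJ'$. As $\{J^*f,J^*g\}_{\omega_0}=0$, they commute and are tangent to the fibers of $J$. So $\ker TJ'\subseteq\ker TJ$, and equality holds because the ranks agree. Thus the fibers are Lagrangian. Being connected, they are the same for $J$ and $J'$, so these two surjective submersions differ by a diffeomorphism $\psi$.

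On $J^{-1}(x)$, the field $X_{J^*f}$ depends only on $d_xf$. The time-one flows therefore define a smooth fiberwise action of the real vector bundle $T^*P$ on $S$. The generators frame each fiber, so orbits are open in the fiber and stabilizers are discrete. Since $J^{-1}(x)$ is connected, it is a single orbit, covered by $T_x^*P$. Since it is simply connected, the action is free. Hence $S$ is an affine bundle over $P$. An affine combination of local sections, weighted by a partition of unity, is a global section.
\end{proof}

\subsection{The gauge transformation defined by a section}
The next result is used in both directions of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:gauge}
Consider an equivalence bimodule \eqref{eq:bimodule} and a smooth map $\sigma\colon P\to S$ with $\sigma^*\Phi=\sigma^*\Phi'=\id$. Then $\pi'=\tau_{-B}(\pi)$, where $B=\sigma^*\omega$.
\end{proposition}

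\begin{proof}
Fix $x\in P$, and let $y=\sigma(x)$, $V=T_xP[[\lambda]]$ and $W=T_yS[[\lambda]]$. Let $s\colon V\to W$ be the differential of $\sigma$. For $w\in W$, the maps $f\mapsto w(\Phi f)$ and $f\mapsto w(\Phi'f)$ are derivations at $x$, because $(\Phi f)(y)=(\Phi'f)(y)=f(x)$. Call them $aw$ and $bw$. This defines linear maps $a,b\colon W\to V$ with
\[
 as=bs=\id,\qquad a^*(d_xf)=d_y(\Phi f),\qquad b^*(d_xf)=d_y(\Phi'f),
\]
and $a\equiv T_yJ\pmod\lambda$. With $\Pi=(\omega_y^\flat)^{-1}$, Definition~\ref{def:bimodule}(i) at the point $y$ reads
\[
 a\Pi a^*=\pi^\sharp,\qquad b\Pi b^*=-\pi'^\sharp,\qquad a\Pi b^*=0=b\Pi a^* .
\]
Also $B^\flat=s^*\omega^\flat s$. Consider the map
\[
 N=\Pi a^*-s\pi^\sharp-\Pi b^*(\id-B^\flat\pi^\sharp)\colon V^*\to W .
\]
The identities above give
\[
 aN=\pi^\sharp-\pi^\sharp=0,\qquad
 s^*\omega^\flat N=\id-B^\flat\pi^\sharp-(\id-B^\flat\pi^\sharp)=0 .
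\]
But $a$ and $s^*\omega^\flat$ have no common kernel. Indeed, the leading coefficient of an element of both kernels lies in the Lagrangian subspace $\ker T_yJ$, and is $\omega_0$-orthogonal to its complement $T_x\sigma(T_xP)$. It is therefore orthogonal to all of $T_yS$, and so it is zero. Hence $N=0$, and
\[
 0=bN=-\pi^\sharp+\pi'^\sharp(\id-B^\flat\pi^\sharp).
\]
By \eqref{eq:gauge}, this is the assertion.
\end{proof}

\section{From \emph{B}-fields to bimodules}\label{sec:construction}

Fix a formal Poisson structure $\pi$ with $\pi_0=0$ and a closed $B\in\Omega^2(P)[[\lambda]]$. Let $\rho\colon T^*P\to P$ be the projection. In cotangent coordinates $(q^i,p_i)$ we write
\[
 \theta=p_i\,dq^i,\qquad \omega_\can=-d\theta,\qquad
 E=p_i\frac{\partial}{\partial p_i},\qquad
 \pi^{ij}=\{q^i,q^j\}_\pi,\qquad \partial_l=\frac{\partial}{\partial q^l},
\]
and we omit $\rho^*$ from coordinate formulas.

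\subsection{The symplectic form}
Choose $Z\in\lambda\mathfrak{X}(T^*P)[[\lambda]]$ such that
\begin{equation}\label{eq:spray}
 Z(q^j)=p_i\pi^{ij},\qquad [E,Z]=Z,\qquad Z=0\ \text{ along the zero section}.
\end{equation}
The first condition says that $T\rho(Z_\xi)=\pi^\sharp\xi$, so it does not depend on the chart. To obtain $Z$, patch the local solutions $p_i\pi^{ij}\partial_j$ with a partition of unity on $P$. Put $U_t=\exp(t\Lie_Z)$, which is polynomial in $t$ in each order of $\lambda$, and define
\begin{equation}\label{eq:omega}
 \omega=\int_0^1U_t\,\omega_\can\,dt+U_1\rho^*B .
\end{equation}
This form is closed. Its constant term $\omega_0=\omega_\can+\rho^*B_0$ is nondegenerate and satisfies $i_{\partial/\partial p_i}\omega_0=-dq^i$. Thus $\omega$ is a formal symplectic form, and
\begin{equation}\label{eq:leading}
 \{q^i,F\}_\omega\equiv-\frac{\partial F}{\partial p_i}\pmod\lambda .
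\end{equation}
The fibers of $\rho$ are vector spaces, they are Lagrangian for $\omega_0$, and the $\omega_0$-Hamiltonian flow of $\rho^*f$ translates them by $-t\,df$. So $J=J'=\rho$ satisfy the requirements of Definition~\ref{def:bimodule}(ii).

\begin{lemma}\label{lem:radial}
We have $U_1E=E-Z$ and $i_{Z-E}\,\omega=\theta$. Consequently, for every formal function $F$,
\begin{equation}\label{eq:radial}
 p_i\{q^i,F\}_\omega=(Z-E)F .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:spray}, $U_tE=E-tZ$. Since $U_tZ=Z$, it follows that $E-Z=U_t\big(E-(1-t)Z\big)$. We have $i_E\omega_\can=-\theta$. We also have $i_Z\omega_\can=-\Lie_Z\theta$, because $i_Z\theta=p_ip_j\pi^{ij}=0$. Therefore
\[
 i_{E-Z}\,U_t\omega_\can=U_t\big(-\theta+(1-t)\Lie_Z\theta\big)=\frac{d}{dt}\big((1-t)U_t\theta\big),
\]
whose integral over $[0,1]$ is $-\theta$. The last term of \eqref{eq:omega} contributes $i_{E-Z}U_1\rho^*B=U_1(i_E\rho^*B)=0$. Finally, $i_{Z-E}\,\omega=p_i\,dq^i$ means that $Z-E=p_iX_{q^i}$, which is \eqref{eq:radial}.
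\end{proof}

\subsection{The bimodule conditions}
We will apply the following observation on the fibers of $\rho$.

\begin{lemma}\label{lem:vanishing}
A closed form $\eta$ of positive degree on $\mathbb{R}^n$ with $i_E\eta=0$ is zero.
\end{lemma}

\begin{proof}
By Cartan's formula $\Lie_E\eta=0$. So $\eta$ is invariant under the dilations $p\mapsto tp$ for $t>0$. Now let $t\to0$.
\end{proof}

\begin{proposition}\label{prop:existence}
With $\omega$ given by \eqref{eq:omega}, the diagram
\[
 (\A,\pi)\xrightarrow{\ \rho^*\ }(C^\infty(T^*P)[[\lambda]],\omega)\xleftarrow{\ U_1\rho^*\ }(\A,\tau_{-B}(\pi))
\]
is an equivalence bimodule.
\end{proposition}

\begin{proof}
\emph{Step 1: $\rho^*$ is Poisson.}
Over a chart of $P$, let $R^{jk}=\{q^j,q^k\}_\omega-\pi^{jk}$. We must show that $R=0$. By \eqref{eq:radial} and \eqref{eq:spray},
\[
 p_jR^{jk}=0 .
\]
The chain rule gives
\[
 \{q^i,\{q^j,q^k\}_\omega\}_\omega=\{q^i,R^{jk}\}_\omega+(R^{il}+\pi^{il})\,\partial_l\pi^{jk}.
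\]
Summing cyclically over $i,j,k$, and using the Jacobi identities of $\omega$ and of $\pi$, we get
\[
 \sum_{\mathrm{cyc}}\big(\{q^i,R^{jk}\}_\omega+R^{il}\,\partial_l\pi^{jk}\big)=0 .
\]
Suppose that $R\neq0$, and let $\lambda^mr$ be its leading term. By \eqref{eq:leading} and $\pi_0=0$, the coefficients of $\lambda^m$ in the two equations for $R$ are
\[
 p_jr^{jk}=0,\qquad \sum_{\mathrm{cyc}}\frac{\partial r^{jk}}{\partial p_i}=0 .
\]
So on each fiber the form $r^{jk}dp_j\wedge dp_k$ is closed and annihilated by $i_E$. Lemma~\ref{lem:vanishing} gives $r=0$, a contradiction.

\smallskip
\emph{Step 2: the commutant of $\rho^*\A$ is $U_1\rho^*\A$.}
The functions killed by $E$ are those in $\rho^*\A$, so the functions killed by $E-Z=U_1E$ are those in $U_1\rho^*\A$. A function $F$ commutes with $\rho^*\A$ exactly when $C^i=\{q^i,F\}_\omega$ vanishes for all $i$ in every chart. In that case $(E-Z)F=0$ by \eqref{eq:radial}.

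Conversely, let $(E-Z)F=0$. Then \eqref{eq:radial}, the Jacobi identity and Step~1 give
\[
 p_iC^i=0,\qquad
 \{q^i,C^j\}_\omega-\{q^j,C^i\}_\omega=\{\pi^{ij},F\}_\omega=(\partial_l\pi^{ij})\,C^l .
\]
If $C$ had a nonzero leading term $\lambda^mc$, we would find as before that
\[
 p_ic^i=0,\qquad \frac{\partial c^j}{\partial p_i}=\frac{\partial c^i}{\partial p_j}.
\]
Lemma~\ref{lem:vanishing}, applied to $c^i\,dp_i$, rules this out. So $C=0$.

\smallskip
\emph{Step 3: the second Poisson structure.}
A commutant is a Poisson subalgebra, and $\Phi'=U_1\rho^*$ is an algebra isomorphism from $\A$ onto the commutant of $\rho^*\A$. Hence there is a unique formal Poisson structure $\pi'$ on $P$ for which $\Phi'$ is anti-Poisson, and $\pi'_0=0$ by \eqref{eq:leading}. We thus have an equivalence bimodule between $\pi$ and $\pi'$.

Let $\sigma$ be the zero section. Since $Z$ vanishes along it, $\sigma^*\Lie_Z=0$ on functions and forms, and so $\sigma^*U_t=\sigma^*$. Therefore $\sigma^*\rho^*=\sigma^*\Phi'=\id$ and $\sigma^*\omega=\sigma^*\omega_\can+B=B$. Proposition~\ref{prop:gauge} gives $\pi'=\tau_{-B}(\pi)$.
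\end{proof}

\section{The main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a)$\Rightarrow$(b). Take an equivalence bimodule \eqref{eq:bimodule}. By Lemma~\ref{lem:section}, $J=\psi\circ J'$ for a diffeomorphism $\psi$, and $J$ has a section $\sigma$. The algebra endomorphisms
\[
 T=\sigma^*\Phi,\qquad T'=\sigma^*\Phi'\psi^*
\]
of $\A$ are the identity modulo $\lambda$, so they are formal diffeomorphisms. The morphisms $\Phi T^{-1}$ and $\Phi'\psi^*T'^{-1}$ make $(S,\omega)$ an equivalence bimodule between $T\pi$ and $T'\psi_*\pi'$, and both have $\sigma^*$ as a left inverse. By Proposition~\ref{prop:gauge},
\[
 T'\psi_*\pi'=\tau_{-B}(T\pi),\qquad B=\sigma^*\omega .
\]
The form $B$ is closed and $[T\pi]=[\pi]$, so $[\psi_*\pi']=[-B]\cdot[\pi]$.

(b)$\Rightarrow$(a). By assumption, $T\psi_*\pi'=\tau_{-B}(\pi)$ for some closed $B$ and some formal diffeomorphism $T$. Take the bimodule of Proposition~\ref{prop:existence}, and precompose its second leg with the Poisson isomorphism
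\[
 T(\psi^{-1})^*\colon(\A,\pi')\to(\A,\tau_{-B}(\pi)).
\]
In zeroth order this replaces $J'=\rho$ by $\psi^{-1}\circ\rho$, which does not affect Definition~\ref{def:bimodule}(ii). The result is an equivalence bimodule between $\pi$ and $\pi'$.
\end{proof}

\end{document}
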